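\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\NLC}{NLC}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\divi}{div}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}

\title[The Levi problem for log canonical pairs]
{On the Levi problem for weakly $1$-complete log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a weakly $1$-complete log canonical pair with negative
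log canonical divisor is holomorphically convex. This solves Ohsawa's
Levi problem, which Takayama solved for manifolds, in the log canonical
setting. For arbitrary singularities, the only obstruction is the non-lc
locus. We also prove vanishing and basepoint-free theorems for normal
pairs on weakly $1$-complete spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

This paper treats the Levi problem for complex analytic spaces with the
singularities of the minimal model program. We begin with the convexity
condition under which the problem is posed.

\begin{defn}[Weakly $1$-complete spaces]\label{def1.1}
A complex analytic space $X$ is {\em weakly $1$-complete} if it has a
smooth plurisubharmonic exhaustion function $\varphi$. We put
\[
X_c:=\{\varphi<c\}\quad\text{and}\quad X_{\leq c}:=\{\varphi\leq c\}.
\]
A $\QQ$-line bundle, or a $\QQ$-Cartier divisor, on $X$ is
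{\em positive} if on every $X_c$ some positive multiple of it is a line
bundle with a smooth Hermitian metric whose local weights are strictly
plurisubharmonic.
\end{defn}

Grauert \cite{grauert} showed that a weakly $1$-complete manifold need
not be holomorphically convex. Ohsawa asked whether it is so when the
canonical bundle is negative, and proved this for surfaces (see
\cite{ohsawa-levi}). Takayama \cite{takayama-levi} proved it for
manifolds of any dimension. The question makes sense for every
{\em normal pair} $(X,\Delta)$, that is, a normal complex variety $X$
with an effective $\QQ$-divisor $\Delta$ such that $K_X+\Delta$ is
$\QQ$-Cartier. As far as we know, it has remained open for log canonical
pairs. We answer it for all normal pairs.

\begin{thm}[Holomorphic convexity, see Section \ref{sec6}]\label{thm1.2}
Let $(X,\Delta)$ be a normal pair such that $X$ is weakly $1$-complete
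and $-(K_X+\Delta)$ is positive. Then $X$ is holomorphically convex if
and only if the non-lc locus $\Nlc(X,\Delta)$, with the structure given
by the non-lc ideal sheaf, is holomorphically convex.

In particular, $X$ is holomorphically convex if $(X,\Delta)$ is log
canonical, or log canonical outside a compact set.
\end{thm}

The proof rests on the following vanishing theorem. We write
$\cJ_{\NLC}(X,\Delta)$ for the non-lc ideal sheaf and $\cI_W$ for the
ideal sheaf of a closed analytic subset $W$.

\begin{thm}[Vanishing theorem, see Section \ref{sec3}]\label{thm1.3}
Let $(X,\Delta)$ be a normal pair such that $X$ is weakly $1$-complete.
Let $M$ be a line bundle such that $M-(K_X+\Delta)$ is positive, and let
$W$ be a possibly empty union of log canonical centers. Then
\[
H^i\bigl(X_c,(\cJ_{\NLC}(X,\Delta)\cap \cI_W)\otimes M\bigr)=0
\]
for every $i>0$ and every $c$.
\end{thm}

The same method gives a basepoint-free theorem in which no proper
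morphism is given in advance.

\begin{thm}[Basepoint-free theorem, see Section \ref{sec7}]\label{thm1.4}
Let $(X,\Delta)$ be a normal pair such that $X$ is weakly $1$-complete,
and let $L$ be a line bundle on $X$. Assume that
\begin{itemize}
\item[(i)] $qL-(K_X+\Delta)$ is positive for every $q\gg 0$, and
\item[(ii)] $L^{\otimes m}|_{\Nlc(X,\Delta)}$ is globally generated for
every $m\gg 0$.
\end{itemize}
Then, for each $a$, the line bundle $L^{\otimes m}|_{X_a}$ is globally
generated for every $m\gg 0$.
\end{thm}

The next example shows that log canonicity is the exact limit in the
last sentence of Theorem \ref{thm1.2}.

\begin{ex}\label{ex1.5}
Let $G$ be the total space of a non-torsion line bundle of degree zero
on an elliptic curve. The square $|\zeta|^2$ of the flat norm is a
plurisubharmonic exhaustion, and Taylor expansion along the zero section
shows that $\cO(G)=\mathbb C$. The bundle $K_G$ is unitary flat. The
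pull-back $A$ of an ample line bundle on the curve is positive, as we
see by adding $|\zeta|^2$ to its weights.

Let $\pi\colon X\to G$ be the total space of $A^{-1}$, with zero section
$E$ and fiber norm $|v|$. Then $X$ is weakly $1$-complete by
$|\zeta|^2+|v|^2$. It is not holomorphically convex because
$E\simeq G$. We have
\[
-(K_X+(1+\varepsilon)E)\sim_\QQ\pi^*(\varepsilon A-K_G).
\]
By adding $|v|^2$ to the weights, we see that this is positive for every
rational $\varepsilon>0$. For $\varepsilon=0$, the pair is log
canonical, and the metric is semipositive on $X$ and positive outside
$E$. Thus such a metric is not sufficient either.
\end{ex}

By pulling back the boundary, we obtain from Theorem \ref{thm1.2}:

\begin{cor}\label{cor1.6}
Let $(Z,\Delta_Z)$ be a projective log canonical pair such that
$-(K_Z+\Delta_Z)$ is ample. Then every weakly $1$-complete unramified
domain over $Z$ is holomorphically convex. It is Stein if it contains no
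compact curve.
\end{cor}

Corollary \ref{cor1.6} applies, for instance, to normal projective cones
over abelian varieties. Such a cone does not have rational
singularities, so no choice of boundary makes it kawamata log terminal.

\begin{rem}[Related works]\label{rem1.7}
The closest earlier work is \cite{takayama-levi}, together with
\cite{takayama-adjoint}. Two ideas that we use are Takayama's. One is
that a non-compact subvariety carries so many sections that
singularities can be created at almost no cost. The other is to form a
quotient by compact subvarieties, as in Campana's work \cite{campana}.
Lemmas \ref{lem4.2} and \ref{lem4.3} are the forms of these ideas which
we need.

The induction on log canonical centers comes from the theory of
quasi-log structures of Ambro \cite{ambro} and Fujino. For projective
morphisms of analytic spaces, the counterparts of Theorems \ref{thm1.3}
and \ref{thm1.4} are proved in \cite{fujino-vanishing},
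\cite{fujino-cone}, and \cite{fujino-quasi}. Our proof of Theorem
\ref{thm1.3} adapts the method of \cite{fujino-vanishing}. In Theorem
\ref{thm1.2}, however, the proper morphism is exactly what has to be
constructed.

Watanabe has studied embeddings and $L^2$ vanishing theorems for singular
weakly $1$-complete spaces in \cite{watanabe1} and \cite{watanabe2}. In
the log canonical case we must also produce functions which do not vanish
on the non-klt locus, and these are not square integrable for the volume
form of the pair. Chen and Xiao \cite[Theorem 1.4]{chen-xiao} give a
criterion for holomorphic convexity when a suitable map to a Stein space
is given. Our main task is to find such a map.
\end{rem}

The paper is organized as follows. Section \ref{sec2} fixes notation and
lists the results that we quote. In Section \ref{sec3}, we prove Theorem
\ref{thm1.3}. In Section \ref{sec4}, we study compact analytic subsets
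from which no compact curve escapes. In Section \ref{sec5}, we extend
sections from such subsets and create suitable log canonical centers.
Theorems \ref{thm1.2} and \ref{thm1.4} are proved in Sections \ref{sec6}
and \ref{sec7}, respectively.

All complex analytic spaces are Hausdorff and second-countable. A
{\em variety} is an irreducible and reduced space.

\section{Preliminaries}\label{sec2}

In this section, $X$ is a weakly $1$-complete space with exhaustion
$\varphi$.

\begin{say}[Sublevel sets]\label{say2.1}
Each $X_b$ is weakly $1$-complete by $1/(b-\varphi)$, and its sublevel
sets are the $X_c$ with $c<b$. A space which is proper over $X$ is weakly
$1$-complete by the pull-back of $\varphi$. By the maximum principle,
$\varphi$ is constant on every connected compact analytic subset.

When we prove a statement on $X_c$, to {\em shrink} $X$ means to replace
it with $X_b$ for some $b>c$. After shrinking, projective log resolutions
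exist, and a simple normal crossing divisor is a finite sum of smooth,
possibly disconnected, divisors. Connected components of $X_b$ are
treated separately. A {\em general} member of a finite-dimensional linear
system is one outside a set of measure zero. Bertini's theorem holds in
this sense by Sard's theorem.
\end{say}

\begin{thm}[{\cite[Theorem N$'$]{fujiki}}]\label{thm2.2}
Let $A$ be a positive line bundle and let $\mathcal F$ be a coherent
sheaf on $X$. For each $c$, we have
$H^i(X_c,\mathcal F\otimes A^{\otimes m})=0$ for all $i>0$ and $m\gg 0$.
\end{thm}

As usual, it follows that, after shrinking, a power of $A$ embeds $X$ as
a closed subspace of an open subset of some $\PP^N$. It also follows
that, after shrinking, a given line bundle is a difference of two line
bundles generated by finitely many sections. If $Y\to X$ is projective,
then $Y$ has a positive line bundle after shrinking, so the same remarks
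apply to $Y$.

\begin{say}[Singularities of pairs]\label{say2.3}
Let $(X,\Delta)$ be a normal pair and let $f\colon Y\to X$ be a log
resolution over a sublevel set. We write $K_Y+B=f^*(K_X+\Delta)$. The
{\em non-lc ideal sheaf} is
\[
\cJ_{\NLC}(X,\Delta):=f_*\cO_Y(-\lfloor B\rfloor+B^{=1})\subset\cO_X.
\]
It is independent of $f$ (see \cite{fujino-cone} and \cite[Example
1.5]{fujino-quasi}). It defines the closed subspace $\Nlc(X,\Delta)$,
whose support is $f(B^{>1})$. The formula shows that
$\cJ_{\NLC}(X,\Delta+D)\subset\cJ_{\NLC}(X,\Delta)$ if $D$ is effective
and $\QQ$-Cartier.

The {\em log canonical centers} are the images of the strata of $B^{=1}$
which are not contained in $\Nlc(X,\Delta)$. They form a locally finite
family. An {\em lc stratum} is a log canonical center or a connected
component of $X$.
\end{say}

We need two facts on lc strata. The first is \cite[Theorem
4.10]{fujino-quasi}. The second combines adjunction with the relative
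basepoint-free theorem (see \cite[Theorems 4.4 and 6.1]{fujino-quasi}).

\begin{thm}\label{thm2.4}
Let $(U,\Delta)$ be a complex analytic log canonical pair.
\begin{itemize}
\item[(i)] An lc stratum $S$ is normal outside the union of the log
canonical centers which are properly contained in $S$.
\item[(ii)] Let $S$ be a union of lc strata, let $g\colon S\to T$ be a
projective morphism, and let $t\in T$. Let $L$ be a line bundle on $S$
such that $qL-(K_U+\Delta)|_S$ is $g$-ample for every $q\gg 0$. Then
$L^{\otimes m}$ is $g$-generated over a neighborhood of $t$ for every
$m\gg 0$.
\end{itemize}
\end{thm}

The last result of this section is a standard consequence of classical
theorems.

\begin{lem}\label{lem2.5}
Assume that $X$ is normal and that for every $a$ there is a holomorphic
map $F\colon X_a\to\mathbb C^k$, with $k$ depending on $a$, such that
all irreducible components of its fibers are compact. Then $X$ is
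holomorphically convex.
\end{lem}

\begin{proof}
The function $\varphi$ is constant on each connected component of a
fiber of $F$. Hence these components are compact. By \cite{cartan}, $F$
has a Stein factorization $X_a\to R_a\to\mathbb C^k$. The first map is
proper with connected fibers, $\cO_{R_a}$ is the direct image of
$\cO_{X_a}$, and the second map has discrete fibers.

The function $\varphi$ descends to a continuous function $\psi$ on
$R_a$. Any germ of a holomorphic disc in $R_a$ lifts to $X_a$ after a
ramified covering. Thus $\psi$ is subharmonic on discs, and so it is
plurisubharmonic by \cite[Theorem 5.3.1]{fn}. A space with a continuous
plurisubharmonic exhaustion and a holomorphic map to $\mathbb C^k$ with
discrete fibers is Stein (see \cite{an}). Therefore $R_a$ is Stein.

The fibers of $X_a\to R_a$ are the maximal connected compact analytic
subsets of $X_a$. Hence $R_a=\{\psi<a\}\subset R_{a'}$ for $a<a'$. A
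sublevel set of a continuous plurisubharmonic function on a Stein space
is Runge (see \cite{narasimhan}), so $R:=\bigcup_aR_a$ is Stein by
\cite{stein}. Since $X\to R$ is proper, $X$ is holomorphically convex.
\end{proof}

\section{On vanishing theorems}\label{sec3}

We quote two theorems. The first is a special case of Ohsawa's vanishing
theorem.

\begin{thm}[{\cite[Theorem 3.1]{ohsawa-vanishing}}]\label{thm3.1}
Let $Z$ be a weakly $1$-complete K\"ahler manifold and let
$h\colon Z\to U$ be a proper holomorphic map to an open subset $U$ of
$\PP^N$. Then $H^i(U,h_*\omega_Z\otimes\cO(1))=0$ for every $i>0$.
\end{thm}

The second comes from Saito's theory of mixed Hodge modules. The weight
spectral sequence for $Rh_*\omega_Y(D)$ degenerates at $E_2$, and its
$E_2$-terms are direct summands of its $E_1$-terms. In degree zero, this
gives the following statement.

\begin{thm}[{\cite[Corollary 1]{ffs}; see also
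\cite{fujino-vanishing} for the analytic setting}]\label{thm3.2}
Let $h\colon Y\to U$ be a projective morphism of complex manifolds and
let $D$ be a reduced simple normal crossing divisor on $Y$. Let
$D^{[j]}$ be the disjoint union of the strata of $D$ of codimension $j$
in $Y$, with $D^{[0]}=Y$. Then $h_*\omega_Y(D)$ has a finite filtration
whose $j$-th graded piece is a direct summand of $h_*\omega_{D^{[j]}}$.
\end{thm}

We combine them by covering tricks.

\begin{thm}\label{thm3.3}
Let $f\colon Y\to X$ be a projective morphism from a complex manifold to
a weakly $1$-complete space. Let $\Gamma$ be a $\QQ$-divisor on $Y$ with
simple normal crossing support and coefficients in $[0,1]$. Let
$\mathcal L$ be a line bundle such that
\[
\mathcal L\sim_\QQ K_Y+\Gamma+f^*H
\]
for a positive $\QQ$-line bundle $H$ on $X$. Then
$H^i(X_c,f_*\mathcal L)=0$ for every $i>0$ and every $c$.
\end{thm}

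\begin{proof}
We shrink $X$ finitely many times without further mention. We use the
following construction of Bloch and Gieseker. Given a morphism
$Y\to\PP^N$ and $k>0$, let $\rho\colon\PP^N\to\PP^N$ be the $k$-th power
map in general homogeneous coordinates. By Bertini's theorem, the base
change of $Y$ by $\rho$ is a smooth finite cover, on which the pull-back
of $\Supp\Gamma$ is a reduced simple normal crossing divisor. The
pull-back of $\cO(1)$ to this cover is a $k$-th power.

\setcounter{step}{0}
\begin{step}
We first make $H$ integral.

We embed $X$ as a closed subspace of an open set $U\subset\PP^N$ with
$\cO(1)|_X=kH$, and apply the construction to $Y\to\PP^N$. We obtain a
finite flat cover $p\colon Y^\flat\to Y$ and a projective morphism
$f^\flat\colon Y^\flat\to\rho^{-1}(X)$. The line bundle
$\mathcal L^\flat:=p^*\mathcal L\otimes\omega_{Y^\flat/Y}$ satisfies
\[
\mathcal L^\flat\sim_\QQ K_{Y^\flat}+p^*\Gamma+(f^\flat)^*\cO(1).
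\]
Since $\mathcal L$ is a direct summand of $p_*\mathcal L^\flat$ and
$\rho$ is finite, it is enough to treat $f^\flat$ and
$\mathcal L^\flat$. So we may assume that $H=\cO(1)|_X$.
\end{step}

\begin{step}
Next we remove the fractional part of $\Gamma$.

We write $\{\Gamma\}=\sum_j\gamma_j\Gamma_j$ as a finite sum with smooth
$\Gamma_j$, and take $k$ such that all $k\gamma_j$ are integers. By the
construction above, we can make every $\cO_Y(\Gamma_j)$ a $k$-th power.
We then take successively the cyclic covers of degree $k$ branched along
the $\Gamma_j$. This gives a finite flat cover $q\colon Y'\to Y$ from a
manifold such that $q^*\{\Gamma\}$ is integral and
$D:=q^*\lfloor\Gamma\rfloor$ is a reduced simple normal crossing divisor.
We put
\[
\mathcal G:=\mathcal L-K_Y-\lfloor\Gamma\rfloor-f^*H\sim_\QQ\{\Gamma\}.
\]
After a further \'etale cyclic cover, we have
$q^*\mathcal G\simeq\cO_{Y'}(q^*\{\Gamma\})$.

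The coefficients of $\{\Gamma\}$ are less than one, so the trace maps
$q_*\cO_{Y'}(q^*\{\Gamma\})$ to $\cO_Y$. Hence $\cO_Y$ is a direct
summand of $q_*q^*\mathcal G=\mathcal G\otimes q_*\cO_{Y'}$. By duality,
$\mathcal G$ is a direct summand of $q_*\omega_{Y'/Y}$. Therefore
$f_*\mathcal L$ is a direct summand of
$h_*\omega_{Y'}(D)\otimes\cO(1)$, where $h:=f\circ q$.
\end{step}

\begin{step}
We restrict everything over $X_c$ and choose $U$ so that $X_c$ is closed
in $U$. The manifolds $D^{[j]}$ are weakly $1$-complete and K\"ahler. By
Theorems \ref{thm3.1} and \ref{thm3.2}, the sheaf
$h_*\omega_{Y'}(D)\otimes\cO(1)$ has a finite filtration whose graded
pieces have no higher cohomology. Thus this sheaf and its direct summand
$f_*\mathcal L$ have no higher cohomology.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
We shrink $X$ and use the notation of \ref{say2.3}. After blowing up
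strata of $B^{=1}$, there is a reduced divisor $P\leq B^{=1}$ with
$f(P)=W$. A local section of $\cJ_{\NLC}(X,\Delta)$ vanishes on $W$ if
and only if its pull-back vanishes on $P$. Hence the sheaf in the
statement is $f_*\mathcal L$, where
\[
\mathcal L:=f^*M-\lfloor B\rfloor+B^{=1}-P.
\]
We have
\[
\mathcal L\sim_\QQ K_Y+\bigl(\{B\}+B^{=1}-P\bigr)
+f^*\bigl(M-(K_X+\Delta)\bigr),
\]
so Theorem \ref{thm3.3} applies.
\end{proof}

Theorem \ref{thm1.3} remains true when $W$ is a union of lc strata,
because $\cI_W$ is zero on every connected component contained in $W$.

\section{Saturated compact subsets}\label{sec4}

Throughout this section, $X$ is a weakly $1$-complete space with a
positive line bundle $A$.

\begin{defn}\label{def4.1}
Let $S$ be a closed analytic subset of $X$. A compact analytic subset $V$
of $S$ is {\em saturated in $S$} if every compact irreducible curve in
$S$ which meets $V$ is contained in $V$.
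\end{defn}

A saturated subset can be cut out by sections whose order of vanishing is
as large as we like compared with their degree.

\begin{lem}\label{lem4.2}
Let $V\subset X_c$ be saturated in $S$, and let $r$ be a positive
integer. Then there are $b>c$, $m>0$, and finitely many sections in
\[
H^0(X_b,\cI_V^{rm}\otimes A^{\otimes m})
\]
whose common zero set in $S$ coincides with $V$ in a neighborhood of $V$.
\end{lem}

\begin{proof}
After shrinking, we may assume that $X$ is embedded in $\PP^N$. Let
$\mathcal S$ be the set of all sections of
$\cI_V^{rm}\otimes A^{\otimes m}$ over $X_b$, for all $m>0$ and $b>c$. An
intersection of closed analytic subsets of $X_c$ is locally a finite
intersection, and $V$ is compact. So we can choose finitely many members
of $\mathcal S$, defined on one $X_b$, such that every member of
$\mathcal S$ vanishes near $V$ on their common zero set
$Z\subset S\cap X_b$. By taking powers, we may assume that they have the
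same degree $m$. We claim that $Z=V$ near $V$.

Suppose not. Then some irreducible component $Z_1\not\subset V$ of $Z$
contains a point $x$ of $V$. We cut $Z_1$ by $\dim Z_1-1$ general
hyperplanes through $x$. Since $\dim(Z_1\cap V)<\dim Z_1$, we obtain an
irreducible curve $C$, closed in $X_b$, with $x\in C\subset Z$ and
$C\not\subset V$. As $V$ is saturated, $C$ is not compact. Hence $C$ is
Stein.

We take $c<b'<b$. By Theorem \ref{thm2.2} applied to $\cI_C$, the map
\[
H^0(X_{b'},A^{\otimes l})\longrightarrow
H^0(C\cap X_{b'},A^{\otimes l})
\]
is surjective for some $l>0$. Since $C\cap X_{b'}$ is Stein, all jets at
$x$ are realized on the right hand side. Thus the image of
$H^0(X_{b'},A^{\otimes l})$ in the stalk $(A^{\otimes l}|_C)_x$ has
infinite dimension. On the other hand,
$H^0(X_{b'},\cI_V^{rl}\otimes A^{\otimes l})$ has finite codimension in
$H^0(X_{b'},A^{\otimes l})$, because $\cO_X/\cI_V^{rl}$ has compact
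support. So some member of $\mathcal S$ does not vanish on the germ of
$C$ at $x$. This contradicts the choice of $Z$.
\end{proof}

Chains of compact curves may be infinite, so a given point need not lie
in a saturated subset. The next lemma provides enough saturated subsets
when the non-normal locus is under control.

\begin{lem}\label{lem4.3}
Let $a<b$, and let $S$ be a non-compact closed subvariety of $X_b$ which
meets $X_a$. Let $\Sigma$ be a closed analytic subset of $S$ containing
the non-normal locus. Assume that every irreducible component of $\Sigma$
which meets $X_a$ is compact. Then $(S\cap X_a)\setminus\Sigma$ contains
two disjoint non-empty compact analytic subsets $V_1$ and $V_2$ with the
following properties.
\begin{itemize}
\item[(1)] $V_i$ is saturated in $S$.
\item[(2)] $V_i$ is the support of a fiber of a projective morphism
defined on an open neighborhood of $V_i$ in $S\setminus\Sigma$.
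\end{itemize}
\end{lem}

\begin{proof}
We embed $X_b$ as a closed subspace of an open subset of $\PP^N$.

\setcounter{step}{0}
\begin{step}
We choose a covering family of compact subvarieties of maximal dimension.

In each Chow variety of $\PP^N$, the cycles supported in $S$ form a
locally closed analytic subset (see \cite{bm}). By a {\em family} we mean
an irreducible component $T$ of such a subset whose general member is
reduced and irreducible. There are countably many families, and every
compact subvariety of $S$ belongs to one of them. We write $V_t$ for the
support of the cycle $t\in T$. The incidence variety
\[
\mathcal U:=\{(x,t)\in S\times T\mid x\in V_t\}
\]
is irreducible, and the projection $g\colon\mathcal U\to T$ is proper.

The other projection $\mu\colon\mathcal U\to S$ is also proper. Indeed,
every $V_t$ is connected, so $\varphi$ is constant on it. Hence the
cycles which meet $S\cap X_{\leq c}$, for $c<b$, are contained in this
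compact set, and they form a closed subset of the Chow variety. In
particular, $\mu(\mathcal U)$ is analytic.

We call $T$ {\em covering} if $\mu(\mathcal U)=S$. The family of points
is covering. We fix a covering family $T$ whose members have the largest
possible dimension $d$. Since $S$ is not compact, neither is $T$.
\end{step}

\begin{step}
We choose the parameter $t$.

The cycles contained in $X_a$ form a non-empty open subset $T_a$ of $T$.
We call $t\in T_a$ {\em good} if
\begin{itemize}
\item the cycle $t$ is reduced and irreducible,
\item $V_t$ is not contained in the locus swept out by any non-covering
family, and
\item $V_t$ meets no compact irreducible component of $\Sigma$.
\end{itemize}
Each condition excludes countably many proper analytic subsets of $T$.
For the last one, note that the cycles which meet a given compact
analytic set form a compact analytic subset of $T$. Thus the good points
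are dense in $T_a$. If $t$ is good, then $V_t\cap\Sigma=\emptyset$ by
the assumption on $\Sigma$.

No compact curve in $T$ passes through a good point $t$. Otherwise, its
members would sweep out a compact subvariety of dimension $d+1$
containing $V_t$. A family containing this subvariety would be covering
by the second condition, against the choice of $d$. Compact analytic
subsets of $T$ are projective, so $t$ is an isolated point of every such
subset which contains it.
\end{step}

\begin{step}
We prove that $V_t$ is saturated when $t$ is good.

Let $x\in V_t$. By Step 2, $(x,t)$ is isolated in the compact set
$\mu^{-1}(x)$. Hence $\mu$ is finite at $(x,t)$ and
$\dim\mathcal U=\dim S$. Since $S$ is normal at $x$, the germ of
$\mathcal U$ at $(x,t)$ maps onto the germ of $S$ at $x$.

Let $C\subset S$ be a compact irreducible curve through $x$. Then
$\mu^{-1}(C)$ has an irreducible component $C'$ through $(x,t)$ which
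maps onto $C$. The set $g(C')$ is compact and irreducible, and it
contains $t$. So $g(C')=\{t\}$, that is, $C\subset V_t$.
\end{step}

\begin{step}
Finally, we prove (2).

Let $t$ be good and suppose that $V_{t'}$ meets $V_t$ for some $t'\in T$.
As $V_{t'}$ is projective and connected, Step 3 gives
$V_{t'}\subset V_t$. The two cycles have the same dimension and degree,
so $t'=t$. Therefore
\[
\mu^{-1}(V_t)=V_t\times\{t\}=g^{-1}(t).
\]
This holds for a dense set of $t\in T_a$. Hence $\mu$ has degree one. It
is finite over a neighborhood of $V_t$, where $S$ is normal, so it is an
isomorphism there. For a small neighborhood $T'$ of $t$, the map
$g\circ\mu^{-1}$ is then a proper morphism from a neighborhood of $V_t$
in $S\setminus\Sigma$ to $T'$. It is projective because $A$ is positive.
Any two distinct good points give $V_1$ and $V_2$.\qedhere
\end{step}
\end{proof}

\section{Two lemmas on log canonical centers}\label{sec5}

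In this section, $(X,\Delta)$ is a normal pair and $X$ is weakly
$1$-complete. The first lemma extends sections from saturated subsets of
an lc stratum. We stress that $V$ is saturated only in $S$, and not
necessarily in $X$.

\begin{lem}\label{lem5.1}
Let $M$ be a line bundle such that $M-(K_X+\Delta)$ is positive. Let $S$
be an lc stratum, and let $V\subset X_c\setminus\Nlc(X,\Delta)$ be
saturated in $S$. Let $u$ be a section of $M|_S$ defined in a
neighborhood of $V$. Then some section of $M$ over $X_c$ agrees with $u$
at every point of $V$.
\end{lem}

\begin{proof}
We put $\cJ:=\cJ_{\NLC}(X,\Delta)$. For any union $W$ of lc strata, we
have the exact sequence
\[
0\to\cJ\cap\cI_W\to\cJ\to\cJ\cO_W\to 0.
\]
Theorem \ref{thm1.3} applies to the first two terms. It shows that
\begin{equation}\label{eq1}
H^0(X_c,\cJ\otimes M)\to H^0(X_c,\cJ\cO_W\otimes M)
\quad\text{is surjective}
\end{equation}
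and that
\begin{equation}\label{eq2}
H^1(X_c,\cJ\cO_W\otimes M)=0.
\end{equation}
If $V=S$, then the lemma is \eqref{eq1} with $W=S$. From now on, $V$ is
nowhere dense in $S$.

\setcounter{step}{0}
\begin{step}
We make the pair non-lc along $V$.

After shrinking, $A:=k(M-(K_X+\Delta))$ is a positive line bundle for
some $k>0$. We put $\varepsilon:=1/(2k)$. Let $f\colon Y\to X$ be a log
resolution of $(X,\Delta)$ and $\cI_V$, with $\cI_V\cO_Y=\cO_Y(-G)$ and
$B$ as in \ref{say2.3}. We choose $r$ such that every component of $G$
has coefficient greater than one in $B+\varepsilon rG$.

We apply Lemma \ref{lem4.2} with this $r$. Let
$s\in H^0(X_b,\cI_V^{rm}\otimes A^{\otimes m})$ be a general linear
combination of the resulting sections. We discard the connected
components of $X_b$ which do not meet $V$, since we can take the zero
section there. Let $W$ be the union of the irreducible components of
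$S\cap X_b$ which meet $V$. The section $s$ does not vanish identically
on any of them. We put
\[
\Delta':=\Delta+\frac{\varepsilon}{m}\divi(s)
\quad\text{and}\quad
\cJ':=\cJ_{\NLC}(X_b,\Delta')\subset\cJ.
\]
Then $M-(K_{X_b}+\Delta')\sim_\QQ\varepsilon A$ is positive, and $W$ is
a union of lc strata for both pairs. By the choice of $r$, we have
$\cJ'\subset\cI_V$. By Bertini's theorem and $\varepsilon/m<1$, we have
$\cJ'=\cJ$ outside the common zero set of the sections given by Lemma
\ref{lem4.2}.
\end{step}

\begin{step}
We extend $u$ first to $W$ and then to $X_c$.

In a neighborhood of $V$, we have $W=S$ and $\cJ\cO_W=\cO_W$, and the
zero set of $\cJ'\cO_W$ is $V$. So $V$ is open and closed in the support
of $\cJ\cO_W/\cJ'\cO_W$. We consider the section of
$(\cJ\cO_W/\cJ'\cO_W)\otimes M$ which is induced by $u$ along $V$ and is
zero elsewhere. By \eqref{eq2} for $(X_b,\Delta')$, it lifts to a section
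of $\cJ\cO_W\otimes M$ over $X_c$. This lift agrees with $u$ on $V$
because $\cJ'\subset\cI_V$. By \eqref{eq1} for $(X_b,\Delta)$, it extends
to $X_c$.\qedhere
\end{step}
\end{proof}

The second lemma finds, inside a given base locus, an lc stratum to which
Lemma \ref{lem4.3} can be applied.

\begin{lem}\label{lem5.2}
Let $N$ be a line bundle, and let $s_1,\ldots,s_k$ be sections of $N$
over $X_{b'}$. Let $X^0$ be a connected component of $X_b$, where $b<b'$,
and let $\Phi\subset X^0$ be the common zero set of the $s_j$. Let
$\mathcal P$ be a non-empty set of closed subvarieties of $\Phi$ such
that
\begin{itemize}
\item[(a)] a closed subvariety of $\Phi$ which contains a member of
$\mathcal P$ belongs to $\mathcal P$, and
\item[(b)] no member of $\mathcal P$ is contained in $\Nlc(X,\Delta)$.
\end{itemize}
Then there exist an effective $\QQ$-Cartier divisor
$D\sim_\QQ\lambda N$ on $X^0$ with $\lambda\geq0$, an lc stratum
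$S\in\mathcal P$ of $(X^0,\Delta+D)$, and a closed analytic subset
$\Sigma$ of $S$ with the following properties.
\begin{itemize}
\item[(1)] $\Sigma$ contains $S\cap\Nlc(X^0,\Delta+D)$ and the non-normal
locus of $S$.
\item[(2)] No irreducible component of $\Sigma$ belongs to $\mathcal P$.
\end{itemize}
\end{lem}

\begin{proof}
We first find $D$ such that some lc stratum of $(X^0,\Delta+D)$ belongs
to $\mathcal P$ and no member of $\mathcal P$ lies in
$\Nlc(X^0,\Delta+D)$. If $\Phi=X^0$, then $D=0$ has these properties.

Assume that $\Phi\neq X^0$. Let $f\colon Y\to X^0$ be a log resolution of
the pair and of the ideal generated by the $s_j$, obtained by restriction
from a larger sublevel set. Let $\cO_Y(-G)$ be the pull-back of this
ideal. We write $\beta_E$ and $\gamma_E$ for the coefficients of a prime
divisor $E$ in $B$ and in $G$. They take only finitely many values. Since
$\Phi=f(G)$, by (a) some component $E$ of $G$ satisfies
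$f(E)\in\mathcal P$. We put
\[
\lambda:=\min\left\{\frac{1-\beta_E}{\gamma_E}\ \middle|\
\gamma_E>0,\ f(E)\in\mathcal P\right\}.
\]
By (b), we have $\lambda\geq 0$. We take an integer $l>\lambda$ and
general linear combinations $\sigma_1,\ldots,\sigma_l$ of the $s_j$, and
put $D:=\frac{\lambda}{l}\sum_i\divi(\sigma_i)$. Then $B+f^*D$ has simple
normal crossing support. It is the sum of $B+\lambda G$ and of new
components with coefficient $\lambda/l<1$.

Suppose that $Z\in\mathcal P$ lies in $\Nlc(X^0,\Delta+D)$. Then
$Z\subset f(E)$ for some $E$ with $\beta_E+\lambda\gamma_E>1$. By (b),
$\beta_E\leq1$. Hence $\gamma_E>0$, and $f(E)\in\mathcal P$ by (a). This
contradicts the definition of $\lambda$. So no member of $\mathcal P$
lies in the non-lc locus. In particular, the image of a divisor which
attains the minimum is a log canonical center belonging to $\mathcal P$.

Now let $S\in\mathcal P$ be an lc stratum of $(X^0,\Delta+D)$ of the
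smallest dimension. Let $\Sigma$ be the union of
$S\cap\Nlc(X^0,\Delta+D)$ and of the log canonical centers properly
contained in $S$. Then (1) follows from Theorem \ref{thm2.4} (i), and (2)
follows from the choice of $D$ and $S$.
\end{proof}

\section{Holomorphic convexity}\label{sec6}

We are ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm1.2}]
A closed subspace of a holomorphically convex space is holomorphically
convex. Conversely, we assume that $\Nlc(X,\Delta)$ is holomorphically
convex. We fix $a$ and verify the hypothesis of Lemma \ref{lem2.5}.

\setcounter{step}{0}
\begin{step}
We choose the map $F$.

Let $\mathcal A$ be the set of holomorphic functions which are defined on
$X_c$ for some $c>a+1$. The sets $\{(x,y)\mid u(x)=u(y)\}$, for
$u\in\mathcal A$, are analytic in $X_{a+1}\times X_{a+1}$. On the compact
set $X_{\leq a}\times X_{\leq a}$, their intersection is a finite
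intersection. Hence there are $b'>a+1$ and
$F=(F_1,\ldots,F_k)\colon X_{b'}\to\mathbb C^k$ such that
\begin{equation}\label{eq3}
\text{every $u\in\mathcal A$ is constant on
$F^{-1}(w)\cap X_{\leq a}$ for every $w\in\mathbb C^k$.}
\end{equation}
We fix $b$ with $a+1<b<b'$. Let $X^0$ be a connected component of $X_b$,
let $w\in\mathbb C^k$, and put $\Phi:=F^{-1}(w)\cap X^0$. Let
$\mathcal P$ be the set of non-compact closed subvarieties of $\Phi$
which meet $X_a$. A compact subvariety which meets $X_a$ is contained in
$X_a$. So it is enough to prove that $\mathcal P$ is empty.
\end{step}

\begin{step}
We check that no $Z\in\mathcal P$ is contained in $\Nlc(X,\Delta)$.

By Theorem \ref{thm1.3} with $M=\cO_X$ and $W=\emptyset$, every global
holomorphic function on $\Nlc(X,\Delta)$ extends over $X_b$ to a member
of $\mathcal A$. If $Z\subset\Nlc(X,\Delta)$, then all these functions
are constant on $Z$ by \eqref{eq3} and the identity theorem. By
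holomorphic convexity, $Z$ lies in a compact analytic subset of $X$,
which we may take to be connected. This subset meets $X_a$, so it is
contained in $X_a$. Then $Z$ is compact, which is absurd.
\end{step}

\begin{step}
Suppose that $\mathcal P\neq\emptyset$. We apply Lemma \ref{lem5.2} to
$N=\cO_X$ and $s_j=F_j-w_j$. We obtain $D\sim_\QQ 0$, an lc stratum
$S\in\mathcal P$ of $(X^0,\Delta+D)$, and a subset $\Sigma$. The variety
$S$ is not compact and meets $X_a$. By Lemma \ref{lem5.2} (2), every
irreducible component of $\Sigma$ which meets $X_a$ is compact. So Lemma
\ref{lem4.3} gives disjoint saturated subsets
\[
V_1,V_2\subset(S\cap X_a)\setminus\Sigma.
\]
Their union is saturated in $S$, and $-(K_{X^0}+\Delta+D)$ is positive.

We take $a+1<c<b$ and apply Lemma \ref{lem5.1} to the pair
$(X^0,\Delta+D)$, the trivial line bundle, and $V_1\cup V_2$. We obtain a
holomorphic function on $X^0\cap X_c$ which is $0$ on $V_1$ and $1$ on
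$V_2$. Its extension by zero to $X_c$ belongs to $\mathcal A$. Since
$V_1\cup V_2\subset\Phi\cap X_a$, this contradicts \eqref{eq3}.
\end{step}

Thus $\mathcal P=\emptyset$, and $X$ is holomorphically convex by Lemma
\ref{lem2.5}. The last assertion of the theorem follows because a compact
space is holomorphically convex.
\end{proof}

\section{Basepoint-free theorem}\label{sec7}

The argument of Section \ref{sec6} also works when the fiber of $F$ is
replaced by a base locus. The local section to be extended is now
supplied by Theorem \ref{thm2.4} (ii).

\begin{proof}[Proof of Theorem \ref{thm1.4}]
We fix $a$ and a prime number $p$.

\setcounter{step}{0}
\begin{step}
We stabilize the base locus.

Let $\mathcal S$ be the set of sections of $L^{\otimes p^e}$ over $X_c$,
for all $e\geq 0$ and $c>a+2$. By compactness, and by taking powers, we
find $b'>a+2$, an integer $e$, and
$s_1,\ldots,s_k\in H^0(X_{b'},L^{\otimes p^e})$ such that
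\begin{equation}\label{eq4}
\text{every member of $\mathcal S$ vanishes on
$\{s_1=\cdots=s_k=0\}\cap X_{\leq a+1}$.}
\end{equation}
By (i) and Theorem \ref{thm1.3}, global sections of
$L^{\otimes m}|_{\Nlc(X,\Delta)}$ extend over $X_{b'}$ for $m\gg0$.
Hence, by (ii), the set in \eqref{eq4} is disjoint from
$\Nlc(X,\Delta)$.
\end{step}

\begin{step}
We prove that the $s_j$ have no common zero in $X_{\leq a}$.

Suppose that they have one. We fix $a+2<b<b'$, and let $X^0$ be the
connected component of $X_b$ which contains this point. Let $\Phi$ be the
common zero set of the $s_j$ in $X^0$, and let $\mathcal P$ be the set of
all closed subvarieties of $\Phi$ which meet $X_{\leq a}$. By Step 1,
Lemma \ref{lem5.2} applies. We obtain $D\sim_\QQ\lambda p^eL$, an lc
stratum $S\subset\Phi$ of $(X^0,\Delta+D)$ which meets $X_{\leq a}$, and
a subset $\Sigma$ which is disjoint from $X_{\leq a}$. Since $\Sigma$ is
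closed, it is disjoint from $X_{a'}$ for some $a'$ with $a<a'<a+1$. By
(i), $qL-(K_{X^0}+\Delta+D)$ is positive for every $q\gg0$.

If $S$ is compact, then $S\subset X_{\leq a}$ and $\Sigma=\emptyset$, and
we put $V:=S$. Otherwise, let $V$ be one of the subsets given by Lemma
\ref{lem4.3}, with $a'$ in place of $a$. In both cases,
$V\subset(S\cap X_{a'})\setminus\Sigma$ is saturated in $S$. It is also a
fiber of a projective morphism defined on a neighborhood of $V$ in
$S\setminus\Sigma$, and $(X^0,\Delta+D)$ is log canonical along this
neighborhood.

By Theorem \ref{thm2.4} (ii), for $l\gg0$ there is a section of
$L^{\otimes p^l}|_S$ near $V$ which is non-zero at some point of $V$. We
take $a+2<c<b$. By Lemma \ref{lem5.1} for $(X^0,\Delta+D)$, some section
of $L^{\otimes p^l}$ over $X_c$ is non-zero at that point. This
contradicts \eqref{eq4}.
\end{step}

\begin{step}
By Step 2 for $p=2$ and $p=3$, the line bundles $L^{\otimes 2^e}$ and
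$L^{\otimes 3^{e'}}$ are globally generated on $X_a$ for some $e$ and
$e'$. Every large integer is a non-negative integral combination of $2^e$
and $3^{e'}$. Hence $L^{\otimes m}|_{X_a}$ is globally generated for
every $m\gg0$.\qedhere
\end{step}
\end{proof}

\begin{thebibliography}{99}

\bibitem{ambro}
F.~Ambro, Quasi-log varieties, Proc. Steklov Inst. Math. \textbf{240}
(2003), 214--233.

\bibitem{an}
A.~Andreotti, R.~Narasimhan, Oka's Heftungslemma and the Levi problem for
complex spaces, Trans. Amer. Math. Soc. \textbf{111} (1964), 345--366.

\bibitem{bm}
D.~Barlet, J.~Magn\'usson, {\em Complex analytic cycles I}, Grundlehren
Math. Wiss. \textbf{356}, Springer, 2019.

\bibitem{campana}
F.~Campana, Cor\'eduction alg\'ebrique d'un espace analytique faiblement
k\"ahl\'erien compact, Invent. Math. \textbf{63} (1981), 187--223.

\bibitem{cartan}
H.~Cartan, Quotients of complex analytic spaces, {\em Contributions to
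function theory}, 1--15, Tata Institute of Fundamental Research, 1960.

\bibitem{chen-xiao}
Z.~Chen, B.~Xiao, Regularity of plurisubharmonic exhaustions and related
problems, preprint (2026), arXiv:2612.09791.

\bibitem{fn}
J.~E.~Forn{\ae}ss, R.~Narasimhan, The Levi problem on complex spaces with
singularities, Math. Ann. \textbf{248} (1980), 47--72.

\bibitem{fujiki}
A.~Fujiki, On the blowing down of analytic spaces, Publ. Res. Inst. Math.
Sci. \textbf{10} (1974/75), 473--507.

\bibitem{fujino-vanishing}
O.~Fujino, Vanishing theorems for projective morphisms between complex
analytic spaces, preprint (2022).

\bibitem{fujino-cone}
O.~Fujino, {\em Cone and contraction theorem for projective morphisms
between complex analytic spaces}, MSJ Memoirs \textbf{42}, Mathematical
Society of Japan, 2024.

\bibitem{fujino-quasi}
O.~Fujino, On quasi-log structures for complex analytic spaces, preprint
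(2022), version 0.22 (2025).

\bibitem{ffs}
O.~Fujino, T.~Fujisawa, M.~Saito, Some remarks on the semipositivity
theorems, Publ. Res. Inst. Math. Sci. \textbf{50} (2014), 85--112.

\bibitem{grauert}
H.~Grauert, Bemerkenswerte pseudokonvexe Mannigfaltigkeiten, Math. Z.
\textbf{81} (1963), 377--391.

\bibitem{narasimhan}
R.~Narasimhan, The Levi problem for complex spaces II, Math. Ann.
\textbf{146} (1962), 195--216.

\bibitem{ohsawa-levi}
T.~Ohsawa, Weakly $1$-complete manifold and Levi problem, Publ. Res.
Inst. Math. Sci. \textbf{17} (1981), 153--164.

\bibitem{ohsawa-vanishing}
T.~Ohsawa, Vanishing theorems on complete K\"ahler manifolds, Publ. Res.
Inst. Math. Sci. \textbf{20} (1984), 21--38.

\bibitem{stein}
K.~Stein, \"Uberlagerungen holomorph-vollst\"andiger komplexer R\"aume,
Arch. Math. \textbf{7} (1956), 354--361.

\bibitem{takayama-adjoint}
S.~Takayama, Adjoint linear series on weakly $1$-complete K\"ahler
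manifolds I: global projective embedding, Math. Ann. \textbf{311} (1998),
501--531.

\bibitem{takayama-levi}
S.~Takayama, The Levi problem and the structure theorem for
non-negatively curved complete K\"ahler manifolds, J. Reine Angew. Math.
\textbf{504} (1998), 139--157.

\bibitem{watanabe1}
Y.~Watanabe, Global embeddings of weakly pseudoconvex complex spaces and
refined Runge-type approximation theorems, preprint (2025),
arXiv:2512.03572.

\bibitem{watanabe2}
Y.~Watanabe, $L^2$-Dolbeault resolutions and Nadel vanishing on weakly
pseudoconvex complex spaces with singular Hermitian metrics, preprint
(2026), arXiv:2602.03332.

\end{thebibliography}

\end{document}
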